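\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[The probabilistic local-global principle for torsion]{A short proof of the probabilistic local-global principle for torsion on elliptic curves}
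\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Order by height the elliptic curves $E$ over $\Q$ such that $m \mid \#E(\F_p)$ for almost all $p$. Cullinan, Kenney, and Voight proved that, whenever such curves exist, a positive and effectively computable proportion of them satisfy $m \mid \#E(\Q)_{\tor}$. We give a short proof that applies to all $m$ and needs neither a classification of Galois images nor the theory of modular curves. It starts from a sharpened form of a theorem of Katz, which we prove by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Suppose that an elliptic curve $E$ over $\Q$ has a group of $m$ rational points. This group survives reduction modulo almost every prime $p$, so $m \mid \#E(\F_p)$. Point counts do not distinguish isogenous curves, so a converse can hold at best up to isogeny, and Katz \cite[Theorem 2]{katz} proved it in that form. Cullinan, Kenney, and Voight \cite{ckv} asked how often the isogeny is unnecessary, and showed that this happens a positive proportion of the time. In this paper, we give a simpler proof of their theorem.

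\subsection{Notation}

As in \cite{ckv}, write $\scrE$ for the set of elliptic curves $E \colon y^2=x^3+Ax+B$ with $A,B \in \Z$ and $\gcd(A^3,B^2)$ free of twelfth powers. It contains one curve from each isomorphism class over $\Q$, and we identify the curve with its class. Put
\[ \height E := \max(4|A|^3,27B^2), \qquad \scrE_{\leq H} := \{E \in \scrE : \height E \leq H\}. \]
Let $\scrE_{m?}$ consist of those $E \in \scrE$ for which the primes $p$ with $m \mid \#E(\F_p)$ have density $1$. The quantity of interest is
\begin{equation} \label{eqn:Pm}
P_m := \lim_{H \to \infty} \frac{\#\{E \in \scrE_{\leq H} : m \mid \#E(\Q)_{\tor}\}}{\#(\scrE_{m?} \cap \scrE_{\leq H})}.
\end{equation}
A real number is \defi{effectively computable} if we have an algorithm that approximates it to any prescribed accuracy.

\subsection{Results}

We prove the following theorem \cite[Theorem 1.3.1]{ckv}.

\begin{thm}[Cullinan--Kenney--Voight] \label{thm:main}
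Let $m \in \{1,2,\dots,10,12,16\}$. Then the limit \eqref{eqn:Pm} exists, and $P_m$ is positive and effectively computable.
\end{thm}

The original proof starts from the theorem of Katz and determines the $\ell$-adic Galois images along a typical isogeny class. It discards smaller images by a Frattini argument, counts points on the modular curves attached to the remaining ones, and compares their indices. The values $m=3,4$ are counted separately, and computability is obtained through rings of modular forms.

We replace the study of Galois images by an exact description of $\scrE_{m?}$.

\begin{thm} \label{thm:quot}
Let $m \geq 1$ and $E \in \scrE$. Then $E \in \scrE_{m?}$ if and only if there are an elliptic curve $E'$ over $\Q$ and subgroups $C \leq T \leq E'(\Q)$ such that $\#T=m$ and $E \simeq E'/C$.
\end{thm}

What this adds to the theorem of Katz is that the kernel $C$ lies in $T$. The pairs $(E',T)$ are given by classical equations in two parameters, and the points of $T$ have polynomial coordinates. V\'elu's formulas therefore give equations for $E'/C$ \emph{of the same degrees in the same parameters} (Proposition \ref{prop:velu}). So the numerator and denominator of \eqref{eqn:Pm} count finite unions of families with the same growth rates. Finally, we need not work out how these families overlap, or how often each repeats a curve: by Hilbert irreducibility, the multiplicities are constant outside a negligible set (Theorem \ref{thm:count}).

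The asymptotic count in a single family is not new. The method is due to Harron--Snowden \cite{hs}. It was extended in \cite[\S 3.3]{ckv}, and then over number fields by Bruin--Najman \cite{bn}, Bruin--Manterola Ayala \cite{bma}, and Phillips \cite{phillips}. These later results could replace the counting step of \cite{ckv}, but they do not identify the level structures that make up $\scrE_{m?}$. Since Theorem \ref{thm:main} requires no error term, we prove the count directly. We do not recover the error terms given as a supplement in \cite{ckv}.

None of the results just mentioned, including that of Katz, is assumed. Besides textbook facts, we use Mazur's theorem with Kubert's equations, V\'elu's formulas, and Hilbert's irreducibility theorem. Each is stated where it is needed.

\subsection{Organization}

Section \ref{sec:galois} proves Theorem \ref{thm:quot}. Section \ref{sec:count} treats quotients of families and counts the curves in a finite union of families. Section \ref{sec:prob} deduces Theorem \ref{thm:main} and illustrates it for $m=3$.

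\section{Lattices and divisibility} \label{sec:galois}

In this section, we prove Theorem \ref{thm:quot} by enclosing the Tate module between two lattices whose quotient has trivial Galois action.

\subsection{Linear algebra}

Without the requirement that $\Lambda$ lie between $L'$ and $L$, the next lemma is due to Katz \cite[Theorem 1]{katz}, who also argues by induction. The case $n=1$ is an exercise of Serre \cite[p.~I-2]{serre:ladic}. See \cite[\S 2.3]{ckv} for related refinements.

\begin{lem} \label{lem:lattice}
Let $\Lambda$ be a free $\Z_\ell$-module of rank $2$, and let $G \leq \GL(\Lambda)$ satisfy $\ell^n \mid \det(g-1)$ for all $g \in G$. Then there are lattices $L' \subseteq \Lambda \subseteq L$ in $\Lambda \otimes \Q_\ell$ such that $[L:L']=\ell^n$ and $(g-1)L \subseteq L'$ for all $g \in G$.
\end{lem}

\begin{proof}
For $n=0$, take $L=L'=\Lambda$. For $n \geq 1$, induction gives such a pair of index $\ell^{n-1}$. Each $g-1$ induces a linear map
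\[ \phi_g \colon L/\ell L \to L'/\ell L' \]
between planes over $\F_\ell$. For $g,h \in G$, the determinant $\det(g-h)=\det(h)\det(h^{-1}g-1)$ is divisible by $\ell^n$. In bases of $L$ and $L'$, the map $g-h \colon L \to L'$ has determinant $\ell^{1-n}\det(g-h)$ up to a unit. Hence $\phi_g-\phi_h$ has rank at most $1$. Taking $h=1$, so does $\phi_g$.

If two maps of rank $1$ have different kernels, then the image of their difference contains both of their images, as one sees by evaluating on the two kernels. So any two nonzero $\phi_g$ with different kernels have the same image. If such a pair exists, every other nonzero $\phi_g$ differs in kernel from one of the two, and so has that image too. Thus one of the following holds.
\begin{itemize}
\item All $\phi_g$ vanish on the class of some $w \in L \smallsetminus \ell L$. Then replace $L$ by $L+\Z_\ell\,\ell^{-1}w$.
\item All $\phi_g$ map into one line of $L'/\ell L'$. Then replace $L'$ by the preimage of this line.
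\end{itemize}
Either change multiplies the index by $\ell$ and preserves the required inclusions.
\end{proof}

\subsection{Sharpening the theorem of Katz}

\begin{proof}[Proof of Theorem \textup{\ref{thm:quot}}]
If $E \simeq E'/C$ as in the statement, then for almost all $p$ the group $T$ injects into $E'(\F_p)$ and $\#E'(\F_p)=\#E(\F_p)$. So $E \in \scrE_{m?}$.

Conversely, let $E \in \scrE_{m?}$ and $\ell^n \parallel m$. For a good prime $p \neq \ell$, the number $\#E(\F_p)$ is the determinant of $\mathrm{Frob}_p-1$ on the Tate module $\Lambda_\ell$ of $E$. By the Chebotarev density theorem, Lemma \ref{lem:lattice} applies to the image of Galois. We obtain lattices $L'_\ell \subseteq \Lambda_\ell \subseteq L_\ell$, which are Galois stable with trivial action on $L_\ell/L'_\ell$. Note that $\Lambda_\ell \subseteq m^{-1}L'_\ell$. Identifying $E[\ell^\infty]$ with $(\Lambda_\ell \otimes \Q_\ell)/\Lambda_\ell$, we get Galois-stable subgroups
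\[ K' := \bigoplus_{\ell \mid m} m^{-1}L'_\ell/\Lambda_\ell \ \leq\ E[m] \ \leq\ K := \bigoplus_{\ell \mid m} m^{-1}L_\ell/\Lambda_\ell. \]
Take $E'=E/K'$, $T=K/K'$, and $C=E[m]/K'$. Then $T$ consists of $m$ rational points, and $E'/C=E/E[m] \simeq E$.
\end{proof}

\section{Counting elliptic curves in families} \label{sec:count}

In this section, we define a class of families, show that it is closed under quotients, and count the curves in a finite union of its members.

\subsection{Setup}

Given positive integers $a,b$, grade $\Q[u,v]$ by $\deg u=a$ and $\deg v=b$. For $z=(u,v)$, write $\lambda \cdot z := (\lambda^a u,\lambda^b v)$.

\begin{defn} \label{def:family}
Let $a,b,e \in \Z_{\geq 1}$. A \defi{family} of \defi{type} $(a,b,e)$ is an equation $F \colon y^2=x^3+Ax+B$ with $A,B \in \Q[u,v]$ such that:
\begin{enumerate}
\item[(i)] $A$ and $B$ are homogeneous of degrees $4e$ and $6e$;
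\item[(ii)] the origin is the only common zero of $A$ and $B$ in $\CC^2$; and
\item[(iii)] $e=1$ or $a=b=1$.
\end{enumerate}
Its \defi{exponent} is $\delta(F) := (a+b)/(12e)$. For $z \in \Q^2$, the \defi{fiber} $F_z$ is the curve $y^2=x^3+A(z)x+B(z)$.
\end{defn}

These conditions go back to \cite{hs,bn}; in this form see \cite[\S\S 1--2]{bma}. By (ii), the map $(A,B) \colon \A^2 \to \A^2$ has a fiber of dimension zero, so it is dominant. Thus $A$ and $B$ are algebraically independent. In particular, $F$ is an elliptic curve over $\Q(u,v)$.

Two elliptic curves over $\Q$ with coefficients $(\alpha,\beta)$ and $(\alpha',\beta')$ are isomorphic exactly when $(\alpha',\beta')=(s^4\alpha,s^6\beta)$ for some $s \in \Q^\times$, which is then unique up to sign. So $F_{\lambda \cdot z} \simeq F_z$ for $\lambda \in \Q^\times$. Call $z \in \Z^2$ \defi{primitive} if $z \notin p \cdot \Z^2 = p^a\Z \times p^b\Z$ for every prime $p$. Each orbit of $\Q_{>0}$ on $\Q^2 \smallsetminus \{0\}$ contains exactly one primitive point.

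\subsection{Isogenies}

We recall V\'elu's formulas \cite{velu}. Let $C$ be a finite subgroup of an elliptic curve $y^2=f(x)=x^3+Ax+B$ in characteristic zero. With sums over the nonzero points $Q \in C$, put
\begin{equation} \label{eqn:velu}
\begin{gathered}
A_C := A-5\sum_Q (3x_Q^2+A), \qquad B_C := B-7\sum_Q (5x_Q^3+3Ax_Q+2B), \\
X(x) := x+\sum_Q \left( \frac{f'(x_Q)}{x-x_Q}+\frac{2f(x_Q)}{(x-x_Q)^2} \right).
\end{gathered}
\end{equation}
Then $(x,y) \mapsto (X(x),yX'(x))$ is an isogeny with kernel $C$ onto the elliptic curve with coefficients $(A_C,B_C)$. In particular,
\begin{equation} \label{eqn:ode}
f(x)X'(x)^2=X(x)^3+A_CX(x)+B_C.
\end{equation}

\begin{prop} \label{prop:velu}
Let $F$ be a family and $C \leq F(\Q(u,v))$ a finite subgroup. Then $C$ specializes isomorphically to a subgroup $C_z \leq F_z(\Q)$ of each nonsingular fiber. The equation
\[ F/C \colon y^2=x^3+A_Cx+B_C \]
is a family of the same type as $F$, and its nonsingular fibers are exactly the curves $F_z/C_z$.
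\end{prop}

\begin{proof}
For nonzero $Q \in C$, the coordinate $x_Q$ is a root of a division polynomial in $\Q[u,v][x]$. This polynomial has constant leading coefficient, and it is homogeneous if we set $\deg x=2e$. By Gauss's lemma $x_Q \in \Q[u,v]$, and so $y_Q \in \Q[u,v]$ too. Hence $Q$ specializes to an affine point, and the specialization homomorphism is injective on $C$. Factors of a homogeneous polynomial are homogeneous, so $x_Q$ is homogeneous of degree $2e$. By \eqref{eqn:velu}, condition (i) holds for $F/C$.

The identity \eqref{eqn:ode} can now be specialized at any $z \in \CC^2$. There $X$ becomes a rational function with a pole at infinity, so it has a zero $x_0 \in \CC$, of order $k \geq 1$ say. If $A_C(z)=B_C(z)=0$, then \eqref{eqn:ode} shows that $f$ vanishes at $x_0$ to order $3k-2(k-1) \geq 3$. As $f$ has no quadratic term, $f=x^3$, and so $z=0$. This proves (ii).

If $F_z$ is nonsingular, then $(F/C)_z=F_z/C_z$ by V\'elu's formulas. If $F_z$ is singular, then it is a rational curve. It dominates $(F/C)_z$ by \eqref{eqn:ode}, so $(F/C)_z$ is singular too.
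\end{proof}

\subsection{Asymptotics for a union}

A subset of $\Q^2$ is \defi{thin} if it is contained in $\pi(Z(\Q))$, where $Z$ is a possibly reducible variety over $\Q$ and $\pi \colon Z \to \A^2$ has finite generic fiber with no $\Q(u,v)$-rational point \cite[\S 9.1]{serre:mw}. The rational points of a plane curve form a thin set, and a finite union of thin sets is thin.

\begin{thm}[Hilbert irreducibility] \label{thm:hit}
A thin set has $o(\lambda^{a+b})$ integer points in the box $|u| \leq \lambda^a$, $|v| \leq \lambda^b$, as $\lambda \to \infty$.
\end{thm}

This is usually stated for squares, but the shape of the box plays no role. Indeed, by \cite[\S 3.6, Theorem 3.6.2]{serre:topics}, the integer points of a thin set form a finite union of sets with the following property: for some $\theta<1$ and infinitely many primes $p$, the set meets at most $\theta p^2$ classes modulo $p$. Using $k$ of these primes and the Chinese remainder theorem, such a set has upper density at most $\theta^k$ in our boxes, for every $k$. See Chan--Loughran--Rome \cite{clr} for weighted bounds with a power saving.

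\begin{thm} \label{thm:count}
Let $\calF$ be a finite nonempty set of families, and let $\delta$ be their largest exponent. Let $\scrE(\calF) \subseteq \scrE$ be the set of curves isomorphic to a fiber of some $F \in \calF$. Then there is an effectively computable $c(\calF)>0$ such that
\[ \#(\scrE(\calF) \cap \scrE_{\leq H}) \sim c(\calF) H^{\delta} \quad \text{as } H \to \infty. \]
\end{thm}

\begin{proof}
The first two steps concern a single family $F$ and follow the method of \cite{hs} and \cite[\S 3.3]{ckv}. Replacing $(A,B)$ by $(s^4A,s^6B)$, we may assume that $A,B \in \Z[u,v]$.

\smallskip
\emph{Step 1: minimal models.} Put $h := \max(4|A|^3,27B^2)$. For primitive $z$, let $d(z)$ be the largest integer $d$ with $d^4 \mid A(z)$ and $d^6 \mid B(z)$. If $F_z$ is nonsingular, then $\height F_z=h(z)/d(z)^{12}$.

By (ii) and the Nullstellensatz, there are integers $D,N \geq 1$ and homogeneous identities
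\begin{equation} \label{eqn:null}
Du^N=U_1A+V_1B, \qquad Dv^N=U_2A+V_2B
\end{equation}
in $\Z[u,v]$. We claim that $d(z) \mid D$. Let $p$ be a prime with $k := \ord_p d(z) \geq 1$, and put $\rho := \min(\ord_p(u)/a,\ord_p(v)/b)$, where $z=(u,v)$. Primitivity gives $\rho<1$, and $\rho=0$ if $a=b=1$. So $e\rho<1$ by (iii). The value at $z$ of a homogeneous integer polynomial of degree $n$ has valuation at least $n\rho$. Taking valuations in the identity \eqref{eqn:null} for the coordinate that attains $\rho$, we find
\[ \ord_p D \geq \min\bigl(4(k-e\rho),\,6(k-e\rho)\bigr) > k-1. \]
This proves the claim.

Put $M := D^{6ab}$. Let $\Xi$ be the set of classes in $(\Z/M)^2$ that lie outside $p \cdot \Z^2$ for all primes $p \mid D$, so that $\#\Xi=M^2\prod_{p \mid D}(1-p^{-a-b})$. For $\xi \in \Xi$, let $d(\xi)$ be the largest $d \mid D$ with $d^4 \mid A(\xi)$ and $d^6 \mid B(\xi)$. Every primitive $z$ lies in some $\xi \in \Xi$, and then $d(z)=d(\xi)$.

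\smallskip
\emph{Step 2: lattice points.} Let $R := \{z \in \R^2 : h(z) \leq 1\}$. The function $h$ is continuous, positive away from $0$, and satisfies $h(\lambda \cdot z)=\lambda^{12e}h(z)$. So $R$ is a bounded neighborhood of $0$. Its boundary lies on algebraic curves, so it is Jordan measurable.

Fix $\xi \in \Xi$. For $k \geq 1$ prime to $D$, the set $\xi \cap (k \cdot \Z^2)$ is a coset of $Mk^a\Z \times Mk^b\Z$. Let $N_k(\lambda)$ be the number of its nonzero points in $\lambda \cdot R$. By Riemann sums,
\[ \lim_{\lambda \to \infty} \frac{N_k(\lambda)}{\lambda^{a+b}} = \frac{\area(R)}{M^2k^{a+b}}. \]
Also, $N_k(\lambda)$ is at most the number of nonzero integer points in $(\lambda/k) \cdot R$. That number vanishes when $\lambda/k$ is small, so it is $O((\lambda/k)^{a+b})$ uniformly in $\lambda$ and $k$. Since $a+b \geq 2$, M\"obius inversion and dominated convergence show that the number of primitive points of $\xi$ in $\lambda \cdot R$ is
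\[ \sum_{\gcd(k,D)=1} \mu(k)N_k(\lambda) \sim \lambda^{a+b}\,\frac{\area(R)}{M^2}\prod_{p \nmid D}(1-p^{-a-b}) = \frac{\area(R)}{\zeta(a+b)\,\#\Xi}\,\lambda^{a+b}. \]
Let $S_F(H)$ be the finite set of primitive $z$ with $h(z) \leq d(z)^{12}H$. Taking $\lambda^{12e}=d(\xi)^{12}H$ and summing over $\xi$ gives
\begin{equation} \label{eqn:kappa}
\#S_F(H) \sim \kappa(F)H^{\delta(F)}, \qquad \kappa(F) := \frac{\area(R)}{\zeta(a+b)} \cdot \frac{1}{\#\Xi}\sum_{\xi \in \Xi} d(\xi)^{12\delta(F)}>0.
\end{equation}
The set $S_F(H)$ lies in a box as in Theorem \ref{thm:hit} with $\lambda=O(H^{1/(12e)})$. So any thin set contains only $o(H^{\delta(F)})$ of its points.

\smallskip
\emph{Step 3: multiplicities.} Let $F'$ be a family, possibly equal to $F$, with coefficients $A',B'$ and type $(a',b',e')$. For $E \in \scrE$, let $r_{F'}(E)$ be the number of points $w$, primitive for the weights of $F'$, with $F'_w \simeq E$. It is finite by Step 2. We claim that $r_{F'}(F_z)$ takes a constant value $r(F,F')$ for all primitive $z$ outside a thin set.

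Define a polynomial map $\Phi \colon \A^2 \to \A^2$ by
\[ \Phi(s,t) := \begin{cases} (A'(s,t),\,B'(s,t)) & \text{if } e'=1, \\ (s^4A'(t,1),\,s^6B'(t,1)) & \text{if } e'>1. \end{cases} \]
For all $E$ with at most one exception, $r_{F'}(E)$ is the number of rational solutions of $\Phi(s,t)=(\alpha,\beta)$, where $y^2=x^3+\alpha x+\beta$ is any model of $E$. Indeed, if $e'=1$, each $\Q_{>0}$-orbit with fiber $E$ contains one primitive point and one solution. If $e'>1$, then $a'=b'=1$, and each $t \in \Q$ with $F'_{(t,1)} \simeq E$ gives two primitive points and two solutions $(\pm s,t)$. This omits only the points $(\pm 1,0)$, which account for the exception.

Now let $Z \subseteq \A^2 \times \A^2$ be defined by
\begin{equation} \label{eqn:system}
\Phi(s,t)=(A(u,v),B(u,v)),
\end{equation}
and project $Z$ to the $(u,v)$-plane. Since $A$ and $B$ are algebraically independent, the generic fiber is a base change of the generic fiber of $\Phi$, so it is finite (possibly empty). Let $r(F,F')$ be the number of solutions $(s,t) \in \Q(u,v)^2$ of \eqref{eqn:system}. Restrict to a dense open subset of the plane on which these solutions are defined and distinct, and remove their graphs from $Z$. By definition, the rational points of what remains have thin image. So for $z$ outside a thin set, \eqref{eqn:system} has exactly $r(F,F')$ rational solutions. The $z$ with $F_z$ singular lie on a curve, and only finitely many primitive $z$ give the exceptional $E$. The claim follows. Note that $r(F,F) \geq 1$, since $r_F(F_z) \geq 1$.

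\smallskip
\emph{Step 4: summation.} Weighting each parameter by the reciprocal of the number of parameters that give the same curve, we have
\[ \#(\scrE(\calF) \cap \scrE_{\leq H}) = \sum_{F \in \calF}\ \sum_{\substack{z \in S_F(H) \\ F_z \text{ nonsingular}}} \frac{1}{\sum_{F' \in \calF} r_{F'}(F_z)}. \]
The terms of the inner sum lie in $(0,1]$. By Steps 2 and 3, all but $o(H^{\delta(F)})$ points of $S_F(H)$ contribute $1/\sum_{F'} r(F,F')$. So the asymptotic holds with
\begin{equation} \label{eqn:c}
c(\calF) = \sum_{\substack{F \in \calF \\ \delta(F)=\delta}} \frac{\kappa(F)}{\sum_{F' \in \calF} r(F,F')} > 0.
\end{equation}

\smallskip
\emph{Step 5: computability.} The identities \eqref{eqn:null} are found by linear algebra, and then $\Xi$ and the $d(\xi)$ by enumeration. Since $R$ is semialgebraic, we can find a square containing $R$ and decide which cells of a grid lie in $R$ and which meet it. This gives lower and upper bounds that converge to $\area(R)$. Finally, elimination in \eqref{eqn:system} gives nonzero polynomials over $\Q(u,v)$ satisfied by $s$ and by $t$. Factoring them and testing their roots gives $r(F,F')$.
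\end{proof}

\section{The probabilities \texorpdfstring{$P_m$}{Pm}} \label{sec:prob}

In this section, we put the classical equations for curves with torsion in the form of Definition \ref{def:family} and finish the proof.

\subsection{Models with torsion}

By Mazur's theorem \cite[Theorem 8]{mazur}, a finite group of rational points on an elliptic curve over $\Q$ is isomorphic to one of
\begin{equation} \label{eqn:mazur}
\Z/n \quad (1 \leq n \leq 10 \text{ or } n=12), \qquad \Z/2 \times \Z/2n \quad (1 \leq n \leq 4).
\end{equation}
For $T$ in this list, a \defi{$T$-pair} is an elliptic curve $E$ over $\Q$ together with a subgroup of $E(\Q)$ isomorphic to $T$, taken up to isomorphism. For $\#T \geq 5$, Kubert \cite[Table 3]{kubert} gives an explicit elliptic curve over $\Q(t)$ with nonconstant $j$-invariant and a copy of $T$ among its $\Q(t)$-points. Its specializations at $t \in \Q$ include all but at most finitely many $T$-pairs.

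\begin{prop} \label{prop:models}
For each $T$ in \eqref{eqn:mazur}, there is an explicit family $F_T$ with $T \leq F_T(\Q(u,v))$ such that all but finitely many $T$-pairs have the form $((F_T)_z,T_z)$ with $z \in \Q^2$.
\end{prop}

\begin{proof}
For $\#T \leq 4$, take $e=1$ and the standard equation $y^2=q(x)$ below, with $x$ then translated to remove the quadratic term.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
T & q(x) & \text{generators} & (a,b) \\ \hline\hline
0 & x^3+ux+v & & (4,6) \\
\Z/2 & x(x^2+ux+v) & (0,0) & (2,4) \\
\Z/2 \times \Z/2 & x(x-u)(x-v) & (u,0),\ (v,0) & (2,2) \\
\Z/3 & x^3+(ux+v)^2 & (0,v) & (1,3) \\
\Z/4 & x(x-v)^2+(ux)^2 & (v,uv) & (1,2)
\end{array}
\]
Every $T$-pair occurs, as is clear in the first three rows. For a point $P$ of order $3$, arrange that $x_P=0$ and let $y=ux+v$ be the inflectional tangent at $P$. For a point $P$ of order $4$, arrange that $2P=(0,0)$; the tangent at $P$ is then $y=ux$, and we put $v=x_P$. Condition (ii) says that $q$ has a triple root only when $u=v=0$. This is immediate except for $\Z/3$, where it holds because $(x+r)^3-x^3$ has distinct roots for $r \neq 0$.

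For $\#T \geq 5$, we take $a=b=1$ and argue as in \cite[\S 3.2]{hs}. Write Kubert's curve as $y^2=x^3+f(t)x+g(t)$. Choose a nonzero homogeneous $w \in \Q(u,v)$ of least degree $e$ such that
\[ A := w^4f(u/v) \quad \text{and} \quad B := w^6g(u/v) \]
are polynomials. We have $e \geq 1$ because $j$ is nonconstant. For all but finitely many $t \in \Q$, the fiber at $(t,1)$ with its subgroup is Kubert's specialization at $t$.

Suppose that (ii) fails, so that $A$ and $B$ share an irreducible factor $\pi$. By the choice of $w$, we have $\pi^4 \nmid A$ or $\pi^6 \nmid B$. So the equation is minimal at $\pi$, with additive reduction in residue characteristic zero. Over the completion at $\pi$, the points with nonsingular reduction then form a torsion-free group of index at most $4$ \cite[VII.2.1, VII.3.1(a), VII.6.1]{silverman}. This contradicts $\#T \geq 5$.
\end{proof}

\subsection{Proof of the main theorem}

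\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Let $T$ run over the groups of order $m$ in \eqref{eqn:mazur}; there is at least one. Put
\[ \calF_m := \{F_T\}_T, \qquad \calF_{m?} := \{F_T/C\}_{T,\ C \leq T}. \]
A finite abelian group has order divisible by $m$ exactly when it has a subgroup of order $m$. So by Propositions \ref{prop:velu} and \ref{prop:models}, the set of $E \in \scrE$ with $m \mid \#E(\Q)_{\tor}$ differs from $\scrE(\calF_m)$ by a finite set. By the same propositions and Theorem \ref{thm:quot}, the set $\scrE_{m?}$ differs from $\scrE(\calF_{m?})$ by a finite set.

Since $F_T/C$ has the same type as $F_T$, the two sets of families have the same largest exponent. Theorem \ref{thm:count} now gives
\[ P_m = \frac{c(\calF_m)}{c(\calF_{m?})}, \]
a quotient of positive, effectively computable numbers.
\end{proof}

\subsection{The case \texorpdfstring{$m=3$}{m=3}}

As an illustration of \eqref{eqn:c}, we recover the value of $P_3$ found in \cite[\S 5.2]{ckv}. After the substitution $(u,v) \mapsto (3u,v+9u^3)$, the family $F=F_{\Z/3}$ has
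\[ A=6uv+27u^4, \qquad B=v^2-27u^6, \qquad x_Q=3u^2. \]
Applying \eqref{eqn:velu} and then $v \mapsto -v-14u^3$, the quotient becomes the twist $F'$ with coefficients $(9A,-27B)$. Both families have exponent $1/3$.

The region for $F'$ has $1/9$ the area of the region for $F$. For $F$ we have $d(z)=1$ throughout. For $F'$ we have $d(z)=3$ when $9 \mid v$, which holds on $1/10$ of the classes in $\Xi$, and $d(z)=1$ otherwise. So the mean of $d^4$ for $F'$ is $9$, and $\kappa(F')=\kappa(F)$.

Twisting by $-3$ shows that $r(F,F)=r(F',F')$ and $r(F,F')=r(F',F)$. The last number is zero. Otherwise $F'$ would have a point of order $3$ over $\Q(u,v)$, whereas its fiber $y^2=x^3-27$ has none over $\Q$. Hence $c(\{F,F'\})=2c(\{F\})$, and $P_3=1/2$.

\end{document}
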